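# The kernel of $K_0(S^G)\to K_0(S)$ is $|G|$-primary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a commutative ring $S$. Assuming that the trace is surjective, Lorenz identified the kernel of $K_0(S^G)\to K_0(S)$ with the unit group of the monoid $H^1(G,\mathrm{GL}(S))$. He asked whether $|G|^d$ annihilates this kernel when $S$ is Noetherian of dimension $d$. We prove that it does. We also extend his theorem to all actions and show that $K_0(S^G)\to K_0(S)^G$ is always bijective after inverting $|G|$. It follows that $K_0(k[V]^G)=\mathbb Z$ for every non-modular linear action. We give modular counterexamples in every positive characteristic.

## 1. Introduction

Throughout, $G$ is a finite group of order $n$ acting on a commutative ring $S$. Put
$$R=S^G,\qquad \mathcal K=\operatorname{Ker}\big(K_0(R)\to K_0(S)\big),\qquad \mathcal H=H^1(G,\mathrm{GL}(S)).$$
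Block sum makes $\mathcal H$ a commutative monoid, written additively, with unit group $U(\mathcal H)$. The following condition is assumed only where stated:

$$(*)\qquad \operatorname{tr}\colon S\to R,\quad s\mapsto\textstyle\sum_g gs,\quad\text{is surjective.}$$

For a maximal ideal $\mathfrak M$ of $S$, let $I_{\mathfrak M}$ be its inertia group. For $C\le G$, let $S_C$ be the quotient of $S$ by the intersection of all $\mathfrak M$ with $C\subseteq I_{\mathfrak M}$. Let $\rho_C\colon\mathcal H\to H^1(C,\mathrm{GL}(S_C))$ be the natural map.

### Previous results

The main theorem of Lorenz [L] says that, under $(*)$,
$$\mathcal K\cong U(\mathcal H)=\bigcap_{C\text{ cyclic}}\operatorname{Ker}\rho_C .$$
It does not say whether $\mathcal K$ is a torsion group. The usual transfer argument is unavailable, since $S$ need not have finite projective dimension over $R$. Lorenz asked whether $n^d\mathcal K=0$ when $(*)$ holds and $S$ is Noetherian of dimension $d$ [L, §3.2]. He proved this for Galois actions and for $d\le1$. I know of no later answer.

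A related problem of Kraft asks whether $K_0(k[V]^G)=\mathbb Z$ for linear actions over a field $k$. Holland proved this for fixed-point-free actions in characteristic zero, and Gubeladze's theorem covers diagonalizable actions; see [L, §3.4.3], and also Pavic–Shinder [PS, Prop. 2.1].

In characteristic zero, cdh methods now give more.

- The formula of Cortiñas–Haesemeyer–Walker–Weibel [CHWW, Thm. 1.2], combined with Du Bois's computation for quotient singularities [DB, Thm. 5.3], yields $K_0(\mathbb C[V]^G)=\mathbb Z$.
- Burke–Popa–Shen [BPS, §15] show that $\mathbb C[V]^G$ has no negative $K$-theory. They also show that complex quasi-projective varieties with quotient singularities have torsion negative $KH$-groups.
- Satriano–Shen [SS, Thm. 1.1] show that a complex affine variety with finite quotient singularities is $K_1$-regular only if it is smooth.

### New results

Let $W_{\mathfrak M}$ be a Sylow $p$-subgroup of $I_{\mathfrak M}$, where $p=\operatorname{char}S/\mathfrak M$; put $W_{\mathfrak M}=1$ if $p=0$. Let $\omega_{\mathfrak M}\colon\mathcal H\to H^1(W_{\mathfrak M},\mathrm{GL}(S_{\mathfrak M}))$ be restriction followed by localization.

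**Theorem A.** *For every action of $G$ on every commutative ring $S$, the following hold.*

1. *The map $K_i(R)[1/n]\to K_i(S)^G[1/n]$ is bijective for $i\le0$ and surjective for $i=1$.*
2. *We have*
$$\mathcal K\cong U(\mathcal H)=\{a\in\mathcal H: n^ja=0\text{ for some }j\}=\bigcap_{C\text{ cyclic}}\operatorname{Ker}\rho_C\ \cap\ \bigcap_{\mathfrak M}\operatorname{Ker}\omega_{\mathfrak M}.$$

Modulo $\mathfrak M$, every trace is a multiple of $|I_{\mathfrak M}|$. So $(*)$ forces all $W_{\mathfrak M}=1$, and part 2 contains Lorenz's theorem.

For a prime $\mathfrak p$ of $R$, call $\deg\mathfrak p=\dim_{\kappa(\mathfrak p)}(S\otimes_R\kappa(\mathfrak p))_{\rm red}$ the *fibre degree*.

**Theorem B.** *Suppose that $\operatorname{Spec}S$ is a Noetherian space of dimension $\le d$. Let $m\geq 1$ be a common multiple of $n$ and all fibre degrees. Then $m^d$ annihilates the kernel and cokernel of $K_0(R)\to K_0(S)^G$, and the cokernel of $K_1(R)\to K_1(S)^G$.*

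*Under $(*)$ one can take $m=n$. Thus Lorenz's question has a positive answer.*

Recall that a ring $A$ is *$K_0$-regular* if $K_0(A)=K_0(A[x_1,\dots,x_j])$ for all $j$. Regular Noetherian rings are $K_0$-regular.

**Theorem C.**

1. *If $1/n\in S$ and $S$ is $K_0$-regular, then $R$ is $K_0$-regular. If $k$ is a regular Noetherian ring containing $1/n$ and $G\subseteq \mathrm{GL}_r(k)$, then $K_i(k[x_1,\dots,x_r]^G)=K_i(k)$ for all $i\le0$.*
2. *If $k$ is a field containing $\mathbb F_q$ with $q\ge4$, then $G=(\mathbb F_q,+)$ has a five-dimensional representation $V$ with $K_0(k[V]^G)\ne\mathbb Z$.*

For smooth varieties in characteristic zero, part 1 follows from the cdh methods above, and I claim no novelty in that case. By [SS], it does not extend to $K_1$.

**Proposition D.** *Let $G=\mathbb Z/2$.*

1. *For every $d\geq1$ there is an action on a Noetherian ring of dimension $d$, satisfying $(*)$, for which $\mathcal K\cong\mathbb Z/2^d$.*
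2. *There is an action on a Noetherian ring of dimension $3$, not satisfying $(*)$, for which $2^3\mathcal K\ne0$.*

So the bound $n^d$ is attained for $n=2$, and it can fail without $(*)$. I do not determine the optimal bound for $n>2$.

The proofs replace the missing transfer by the operator $\sum_g g$ on the *relative* $K_0$-group of $R\subseteq S$. We show that this operator is nilpotent.

## 2. Relative $K_0$

We use standard facts on $K_0$ and $K_1$ from [Ba, Chs. VII, IX, XII] and [W2, Chs. II, III].

Let $A\subseteq B$ be commutative rings, and write $P_B=P\otimes_AB$. Bass's relative group $K(A,B)$ is generated by classes $[P,\alpha,Q]$. Here $P,Q$ are finitely generated projective $A$-modules and $\alpha\colon P_B\to Q_B$ is an isomorphism. These classes are additive for direct sums and for composition. There is a natural exact sequence
$$K_1(A)\to K_1(B)\xrightarrow{\ \partial\ }K(A,B)\xrightarrow{\ \delta\ }K_0(A)\to K_0(B),$$
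with $\delta[P,\alpha,Q]=[P]-[Q]$.

Every element has the form $[P,\alpha,A^r]$. This class is zero if $\alpha$ is extended from an isomorphism over $A$. For $u\in\mathrm{GL}_r(B)$ we have
$$[P,u\alpha,A^r]=[P,\alpha,A^r]+\partial[u].\tag{2.1}$$
An $A$-algebra automorphism $g$ of $B$ acts on $K(A,B)$ through the coefficients of $\alpha\in\operatorname{Hom}_A(P,Q)\otimes_AB$. We have $\delta g=\delta$ and $g\partial=\partial g$.

Let $\operatorname{Pic}(A,B)$ be the group of isomorphism classes of pairs $(\mathcal L,a)$, where $\mathcal L$ is an invertible $A$-module and $a\colon\mathcal L_B\cong B$. Determinants give a homomorphism $K(A,B)\to\operatorname{Pic}(A,B)$. Let $SK(A,B)$ be its kernel. Note that $\partial u\in SK(A,B)$ exactly when $\det u\in A^\times$.

For an ideal $J$ of $B$, put $\bar A=A/(A\cap J)$ and $\bar B=B/J$. We say that $x\in K(A,B)$ *vanishes modulo $J$* if its image in $K(\bar A,\bar B)$ is zero.

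**Lemma 2.1.** *If $J$ is a nil ideal and $x\in SK(A,B)$ vanishes modulo $J$, then $x=0$.*

*Proof.* Both $K_0$ and $SK_1$ are unchanged on dividing by a nil ideal. Hence $\delta x=0$, so $x=\partial u$. Since $\det u\in A^\times$, we may take $u\in SK_1(B)$. The class $\bar u$ comes from an element of $K_1(\bar A)$, which has determinant $1$ because $\bar A\subseteq\bar B$. Lift it to $v\in SK_1(A)$. Then $u$ is the image of $v$, so $x=0$. ∎

The next lemma is a form of Milnor patching.

**Lemma 2.2.** *If $x\in K(A,B)$ vanishes modulo $J$, then $x$ comes from $K(A,A+J)$.*

*Proof.* Write $x=[P,\alpha,A^r]$. We may add free summands whenever needed. Since $\delta\bar x=0$, we may assume that there is an isomorphism $\beta\colon\bar P\to\bar A^r$.

By (2.1), $\partial[\bar\alpha\beta^{-1}]=\bar x=0$. So $[\bar\alpha\beta^{-1}]$ comes from $K_1(\bar A)$. After changing $\beta$, we may assume that $\bar\alpha\beta^{-1}$ is a product of elementary matrices. Lift it to a product $\varepsilon$ of elementary matrices over $B$, and replace $\alpha$ by $\varepsilon^{-1}\alpha$. This does not change $x$, and now $\bar\alpha=\beta$.

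As $A+J$ is the preimage of $\bar A$ in $B$, both $\alpha$ and $\alpha^{-1}$ have coefficients in $A+J$. ∎

## 3. Nilpotence of the norm operator

**Lemma 3.1.** *Let $g_1,\dots,g_m$ be $A$-algebra automorphisms of $B$, and let $t\in A$ be a non-zero-divisor of $B$. Suppose given an $A$-algebra homomorphism $\lambda\colon B\to M_m(A[1/t])$ and a matrix $T\in\mathrm{GL}_m(B[1/t])$ such that:*

*(a) $t\lambda(B)\subseteq M_m(A)$, and both $T$ and $tT^{-1}$ lie in $M_m(B)$;*

*(b) for all $b\in B$, the matrix $\mu(b)=T\lambda(b)T^{-1}$ is upper triangular with diagonal $(g_1b,\dots,g_mb)$.*

*If $x\in K(A,B)$ vanishes modulo $t^2B$, then $\sum_i g_ix=0$.*

*Proof.* By Lemma 2.2, $x=[P,\alpha,Q]$, where $Q=A^r$ and $\alpha$ is an isomorphism over $D=A+t^2B$. Let $\iota(b)$ be the scalar matrix $b\cdot1_m$. For $b=a+t^2b_1\in D$, condition (a) gives
$$\lambda(b)\in M_m(A),\qquad \lambda(b)-\iota(b)\in tM_m(B),\qquad \mu(b)=a+T\cdot t\lambda(b_1)\cdot tT^{-1}\in M_m(B).$$
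Thus $\iota,\lambda,\mu$ restrict to $A$-algebra homomorphisms $D\to M_m(B)$. Apply them to the coefficients of $\alpha\in\operatorname{Hom}_A(P,Q)\otimes_AD$. This gives isomorphisms
$$\iota(\alpha),\ \lambda(\alpha),\ \mu(\alpha)\colon\ P\otimes_AB^m\to Q\otimes_AB^m,$$
whose inverses are obtained from $\alpha^{-1}$ in the same way.

The map $\lambda(\alpha)$ is extended from an isomorphism over $A$. The map $\mu(\alpha)$ is block triangular with diagonal blocks $g_i\alpha$, so it differs from $\bigoplus_i g_i\alpha$ by a unitriangular matrix. Therefore
$$[P^m,\lambda(\alpha),Q^m]=0,\qquad [P^m,\mu(\alpha),Q^m]=\sum_ig_ix .$$
Put $u=\lambda(\alpha)\iota(\alpha)^{-1}$ and $v=\mu(\alpha)\iota(\alpha)^{-1}$ in $\mathrm{GL}_{rm}(B)$. By (2.1), it suffices to show that $[u]=[v]$ in $K_1(B)$.

Write $T$ also for $1\otimes T$. It commutes with $\iota(\alpha)$, so $v=TuT^{-1}$ over $B[1/t]$. Since $u\equiv1\pmod t$, the matrix $X=(u-1)T^{-1}$ has entries in $B$. We have
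$$u=1+XT,\qquad v=1+TX.$$
Now $[u]=[v]$ follows from Vaserstein's identity, which does not require $T$ to be invertible over $B$:
$$\begin{pmatrix}1&-X\\0&1\end{pmatrix}\begin{pmatrix}1+XT&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\T&1\end{pmatrix}=\begin{pmatrix}1&0\\T&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+TX\end{pmatrix}\begin{pmatrix}1&-X\\0&1\end{pmatrix}.\qquad ∎$$

Invariants need not commute with quotients, so we run the induction in a larger class of extensions.

**Definition.** A *$G$-pair* is an integral extension $A\subseteq B$ with an action of $G$ on $B$ by $A$-algebra automorphisms, such that $G$ is transitive on the $A$-algebra maps $B\to\Omega$ for every algebraically closed field $\Omega$ over $A$. Fibre degrees are defined as in §1.

In a $G$-pair, $G$ is transitive on the primes above each prime of $A$. The pair $(S^G,S)$ is a $G$-pair by [Bo, V, §2.2, Thm. 2 and its Corollary].

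Two operations preserve both the class of $G$-pairs and the condition that all fibre degrees divide $m$.

- *Passing to $(\bar A,\bar B)$ for a $G$-stable ideal $J$.* For $\Omega$ over $\bar A$, the maps $\bar B\to\Omega$ form a non-empty $G$-stable subset of the maps $B\to\Omega$. So the two sets coincide, and the reduced fibres over $\operatorname{Spec}\bar A$ are unchanged.
- *Passing to a $G$-stable $A$-subalgebra $B_0\subseteq B$.* Every map $B_0\to\Omega$ extends to $B$, which gives transitivity. It also shows that each reduced fibre $E_0$ of $B_0$ embeds in the reduced fibre $E$ of $B$. The field factors of $E_0$ are permuted transitively, so $E$ is free over $E_0$.

**Lemma 3.2.** *Let $(A,B)$ be a $G$-pair with $B$ reduced and finite over $A$. Assume that $A$ has finitely many minimal primes, and that $n$ and all fibre degrees divide $m$. Let $g_1,\dots,g_m$ list each element of $G$ exactly $m/n$ times. Then there exist $t,\lambda,T$ as in Lemma 3.1, with $t$ in no minimal prime of $A$.*

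*Proof.* First, minimal primes of $B$ contract to minimal primes of $A$. Indeed, let $\mathfrak Q$ be a minimal prime of $B$, lying over $\mathfrak p$, and let $\mathfrak p_0\subseteq\mathfrak p$ be a prime. Lying-over and going-up give primes $\mathfrak Q_0\subseteq\mathfrak Q_1$ over $\mathfrak p_0\subseteq\mathfrak p$. The prime $\mathfrak Q_1$ is conjugate to $\mathfrak Q$, hence minimal. So $\mathfrak p_0=\mathfrak p$.

Let $\Sigma$ be the set of elements of $A$ lying in no minimal prime. Since $B$ is reduced, $\Sigma$ consists of non-zero-divisors of $B$. We have $\Sigma^{-1}A=\prod F_j$, a finite product of fields, and $\Sigma^{-1}B=\prod E_j$. Here $E_j$ is a reduced $F_j$-algebra whose dimension $e_j$ divides $m$. Taking $m/e_j$ copies of the regular representation of each $E_j$ defines
$$\lambda\colon\Sigma^{-1}B\to M_m(\Sigma^{-1}A).$$

Let $\pi\colon E_j\to L$ be the projection onto a field factor. Every $F_j$-algebra map from $E_j$ to an algebraic closure of $L$ has the form $\pi g$, and so takes values in $L$. Hence $E_j\otimes_{F_j}L$ is a product of local algebras with residue field $L$, indexed by the distinct characters $\pi g$. These factors have equal dimension, as $G$ permutes them transitively.

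It follows that $L^m$, with $E_j$ acting through $\lambda$, is a direct sum of generalized eigenspaces of equal dimension, one for each distinct character. The distinct characters also occur equally often in the list $\pi g_1,\dots,\pi g_m$. Triangularize each generalized eigenspace and interleave the bases, keeping the order within each. This makes $\lambda$ upper triangular over $L$, with diagonal $(\pi g_1,\dots,\pi g_m)$.

Doing this for all $j$ and $L$ gives $T\in\mathrm{GL}_m(\Sigma^{-1}B)$ satisfying (b). Multiply $T$ by an element of $\Sigma$ so that $T\in M_m(B)$. Finally, let $t\in\Sigma$ clear the denominators of $T^{-1}$ and of $\lambda(b)$, for $b$ in a finite set of $A$-module generators of $B$. Then (a) holds. ∎

**Theorem 3.3.** *Let $(A,B)$ be a $G$-pair with $\operatorname{Spec}A$ Noetherian of dimension $\le d$. Assume that $n$ and all fibre degrees divide $m$, and put $\Theta=\frac mn\sum_{g\in G}g$. Then $\Theta^d$ annihilates $SK(A,B)$ and $SK(A[z^{\pm1}],B[z^{\pm1}])$.*

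*Proof.* Let $(A',B')$ denote either $(A,B)$ or $(A[z^{\pm1}],B[z^{\pm1}])$, and let $x=[P,\alpha,Q]\in SK(A',B')$. We use induction on $d$.

The maps $\alpha$ and $\alpha^{-1}$ involve finitely many elements of $B$. So they are defined over $B_0'$ for some $G$-stable finite $A$-subalgebra $B_0$. The map $\det\alpha$ is still extended from an isomorphism over $A'$, because $B_0'\subseteq B'$. We may therefore assume that $B$ is finite over $A$. By Lemma 2.1, we may also assume that $B$ is reduced.

If $d=0$, then $A$ and $B$ are finite products of fields. So $A'$ and $B'$ are finite products of Euclidean domains. Hence $K_0(A')\to K_0(B')$ is injective and $SK_1(B')=0$. This gives $x=0$.

If $d>0$, take $t,\lambda,T$ from Lemma 3.2. They also satisfy the hypotheses of Lemma 3.1 for $(A',B')$. Put $J=t^2B$, a $G$-stable ideal. Since $t$ lies in no minimal prime, $\dim\bar A\le d-1$. By induction, $\Theta^{d-1}x$ vanishes modulo $t^2B'$. Lemma 3.1 now gives $\Theta^dx=0$. ∎

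## 4. Proofs of Theorems B and A(1)

**Lemma 4.1.** *Under $(*)$, every fibre degree of $(R,S)$ divides $n$. Without $(*)$, if $S$ is finite over $R$, then all fibre degrees divide a single power of $n$.*

*Proof.* Let $E$ be the reduced fibre at $\mathfrak p$. It is a finite product of fields, permuted transitively by $G$.

Suppose that $\operatorname{tr}(c)=1$ for some $c\in S_{\mathfrak p}$. If $s\in S_{\mathfrak p}$ lifts $e\in E^G$, then $\operatorname{tr}(cs)\in R_{\mathfrak p}$ also lifts $e$. So $E^G=\kappa(\mathfrak p)$. If $L$ is a factor of $E$ with stabilizer $G_L$, this says that $L^{G_L}=\kappa(\mathfrak p)$. By Artin's theorem, $\deg\mathfrak p=[G:G_L]\,[L:\kappa(\mathfrak p)]$ divides $n$.

This argument applies under $(*)$, and also whenever $n\notin\mathfrak p$. If $n\in\mathfrak p$, then $p=\operatorname{char}\kappa(\mathfrak p)$ divides $n$. In that case $\deg\mathfrak p$ is the number of geometric points of $E$, which divides $n$, times an inseparable degree, which is a power of $p$. Finally, $\deg\mathfrak p$ is at most the number of generators of the $R$-module $S$. ∎

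*Proof of Theorem B.* The last assertion is Lemma 4.1. The space $\operatorname{Spec}R$ is Noetherian of dimension $\le d$, so Theorem 3.3 applies to $(R,S)$.

*The kernel.* Let $\xi\in\mathcal K$. Write $\xi=\delta x$ and $\det x=(\mathcal L,a)$. Then $x_1=x-[\mathcal L,a,R]$ lies in $SK(R,S)$, and
$$\xi=\delta x_1+\sigma,\qquad \sigma=[\mathcal L]-1.$$
Since $\delta\Theta=m\delta$, we have $m^d\delta x_1=\delta\Theta^dx_1=0$. It remains to show that $n^d\sigma=0$.

If $\ell$ generates $\mathcal L_S$, then $\prod_g g\ell$ is an invariant generator of $(\mathcal L^{\otimes n})_S$. It therefore lies in $\mathcal L^{\otimes n}$ and generates it. So $(1+\sigma)^n=1$, and $n\sigma=\sigma^2h$ for some $h\in K_0(R)$. Iterating gives $n^d\sigma=\sigma^{d+1}h^d$.

Choose $d+1$ sections of $\mathcal L$ successively, each nonzero at the generic points of the common zero locus of the earlier ones. They have no common zero, so their Koszul complex is exact. This gives $(1-[\mathcal L]^{-1})^{d+1}=0$, and hence $\sigma^{d+1}=0$.

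*The cokernels.* Let $S'$ be $S$ or $S[z^{\pm1}]$, and put $R'=(S')^G$. If $u\in K_1(S')^G$, then $\det u$ is a unit of $R'$. So $\partial u$ is an invariant element of $SK(R',S')$, and
$$m^d\partial u=\Theta^d\partial u=0.$$
Thus $m^du$ comes from $K_1(R')$. For $S'=S$ this is the claim about $K_1$. For $S'=S[z^{\pm1}]$ it gives the claim about $K_0$, because $K_0(A)$ is a natural direct summand of $K_1(A[z^{\pm1}])$ by the Bass–Heller–Swan theorem. ∎

*Proof of Theorem A(1).* Suppose first that $S$ is finitely generated over $\mathbb Z$. Then $S$ is Noetherian of finite dimension and finite over $R$. Theorem B and Lemma 4.1 give the cases $i=0,1$.

In general, $S$ is the filtered union of its $G$-stable finitely generated subrings. The functors $K_i$ and $(-)^G$ commute with filtered colimits, so these two cases hold for all $S$. The cases $i<0$ follow by descending induction, since $K_{i-1}(A)$ is a natural direct summand of $K_i(A[z^{\pm1}])$. ∎

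## 5. Proof of Theorem A(2)

A cocycle $G\to\mathrm{GL}_r(S)$ is the same as a semilinear action of $G$ on $S^r$. Thus $\mathcal H$ consists of the isomorphism classes of finite free $S$-modules $V$ with a semilinear action, modulo $V\sim V\oplus S$. Addition is direct sum. This dictionary is in [L, §§1.3, 1.4, 2.5, 2.7] and does not use $(*)$.

**Units and torsion.** The functor $P\mapsto P_S$, from finitely generated projective $R$-modules to equivariant $S$-modules, is fully faithful, and $(P_S)^G=P$. Its essential image consists of the equivariant direct summands of the modules $S^r$.

Each element of $\mathcal K$ is $[P]-r$ with $P_S$ free. Sending it to $[P_S]$ therefore defines an injective homomorphism $\mathcal K\to U(\mathcal H)$. If $[V]$ is a unit, then $V$ is an equivariant summand of some $S^r$, so $V\cong P_S$. Hence $\mathcal K\cong U(\mathcal H)$.

By A(1), every unit is annihilated by a power of $n$. Conversely, a torsion element of a monoid is a unit.

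**The local conditions.** The class $[V]$ lies in $\operatorname{Ker}\rho_C$ for all cyclic $C$ exactly when each $I_{\mathfrak M}$ acts trivially on $V/\mathfrak MV$. If $V=P_S$, then each $V_{\mathfrak M}$ has a basis of invariant elements. So units lie in all the stated kernels.

Conversely, let $[V]$ lie in all these kernels. Fix $\mathfrak M$, and write $I=I_{\mathfrak M}$, $W=W_{\mathfrak M}$, $\bar V=V/\mathfrak MV$, and $\pi\colon S\to L=S/\mathfrak M$. We show in three steps that $V^G$ spans $\bar V$ over $L$.

1. Since $\omega_{\mathfrak M}[V]=0$, the module $V_{\mathfrak M}$ is generated by $W$-invariants. Denominators can be taken $W$-invariant, so $(V_{\mathfrak M})^W$ is a localization of $V^W$. Hence $V^W$ spans $\bar V$.

2. For $v\in V^W$, the element $\sum_{g\in I/W}gv$ of $V^I$ reduces to $[I:W]\bar v$. As $[I:W]\ne0$ in $L$, the set $V^I$ spans $\bar V$.

3. For $g\in G/I$, let $\chi_g=\pi g|_{S^I}$. If $\chi_g=\chi_1$, then transitivity for the $I$-pair $(S^I,S)$ gives $\pi g=\pi$, that is, $g\in I$. By linear independence of characters, there are $s_j\in S^I$ and $c_j\in L$ such that $\sum_jc_j\chi_g(s_j)$ is $1$ for $g\in I$ and $0$ otherwise. For $v\in V^I$, put $w_j=\sum_{g\in G/I}g(s_jv)\in V^G$. Then $\bar v=\sum_jc_j\bar w_j$. So $V^G$ spans $\bar V$.

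Choose invariants $v_1,\dots,v_r$ forming a basis modulo $\mathfrak M$. They form a basis modulo every $g\mathfrak M$. Let $\Delta$ be their determinant with respect to a basis of $V$, and put $f=\prod_g g\Delta\in R\setminus\mathfrak M$. The $v_i$ are a basis of $V_f$ over $S_f$, and hence of $(V^G)_f$ over $R_f$.

As $\mathfrak M$ varies, these elements $f$ generate the unit ideal of $R$. So $P=V^G$ is finitely generated projective and $V\cong P_S$. Thus $[V]$ is a unit. ∎

The maps $\omega_{\mathfrak M}$ cannot be omitted. Let $\mathbb Z/p$ act trivially on $\mathbb F_p[\epsilon]/(\epsilon^2)$. Then $\mathcal K=0$, but the nonzero class given by $1\mapsto1+\epsilon$ lies in every $\operatorname{Ker}\rho_C$.

## 6. Proof of Theorem C

### The non-modular case

Put $NK_0(A)=\operatorname{Ker}(K_0(A[y])\to K_0(A))$, where $y\mapsto0$. Weibel [W1] proved that $NK_0(A)$ is a $\mathbb Z[1/n]$-module whenever $1/n\in A$.

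Take $A=R[x_1,\dots,x_j]$. Since $S$ is $K_0$-regular, $NK_0(A)$ maps to zero in $K_0(S[x_1,\dots,x_j,y])$. By Theorem A it is $n$-primary torsion, so it vanishes. Hence $R$ is $K_0$-regular.

For a linear action, $R$ is graded with $R_0=k$, and we use the Swan–Weibel homotopy trick. Consider the map $R\to R[y]$ that multiplies $R_i$ by $y^i$. At $y=1$ it is the identity, and at $y=0$ it is the projection onto $k$. By $K_0$-regularity these agree on $K_0$, so $K_0(R)=K_0(k)$. Applying this over Laurent polynomial rings over $k$ gives the negative $K$-groups. ∎

### The modular counterexample

Let $c\in\mathbb F_q$ act on $S=k[x_1,x_2,y_1,y_2]$ by $x_i\mapsto x_i$ and $y_i\mapsto y_i+cx_i$. Adjoin a fixed variable $z$. We show that $S[z]^G=R[z]$ has $K_0\ne\mathbb Z$.

**Step 1: the invariant ring.** This computation is classical. The invariants $v_i=y_i^q-x_i^{q-1}y_i$ and $u=x_1y_2-x_2y_1$ satisfy
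$$u^q-(x_1x_2)^{q-1}u=x_1^qv_2-x_2^qv_1.\tag{6.1}$$
This equation defines an integral hypersurface in $\mathbb A^5$. It is smooth outside the codimension-two subset $x_1=x_2=u=0$, and hence normal.

The ring $S$ is finite over $R^\circ=k[x_1,x_2,v_1,v_2,u]$. So $R^\circ$ has dimension $4$ and is the coordinate ring of this hypersurface. Moreover, $\operatorname{Frac}S=(\operatorname{Frac}R^\circ)(y_1)$ has degree at most $q$ over $\operatorname{Frac}R^\circ$. Hence $R^\circ$ and $R$ have the same fraction field, and $R=R^\circ$ by normality.

**Step 2: $K_{-1}(R)\ne0$.** We use the obstruction $H^1(\mathcal O(1))$, familiar from work of Srinivas and Weibel on cones; see [CHWW, §2].

Let $\tilde Y$ be the blow-up of $Y=\operatorname{Spec}R$ along $Z=V(x_1,x_2,u)\cong\mathbb A^2$. The exceptional divisor is
$$E=\{u^q=x_1^qv_2-x_2^qv_1\}\subset\mathbb P^2_{k[v_1,v_2]}.$$
The $x_1$-chart and the $x_2$-chart cover $\tilde Y$. On the first, put $s=x_2/x_1$ and $w=u/x_1$. Equation (6.1) becomes
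$$v_2=w^q-(x_1s)^{q-1}w+s^qv_1.$$
So this chart is $\mathbb A^4$, and so is the other by symmetry. They meet in $\{s\neq0\}\cong\mathbb G_m\times\mathbb A^3$. Therefore $\operatorname{Pic}\tilde Y$ is cyclic.

Let $Z_j$ and $E_j$ be defined by the $j$-th powers of the ideals of $Z$ and $E$. There is an exact sequence
$$0\to\mathcal O_E(1)\to\mathcal O_{E_2}^\times\to\mathcal O_E^\times\to1.$$
The global units of $E$ are constants, since $E$ is integral and contains an open copy of $\mathbb A^3$. Hence $\operatorname{Pic}E_2$ contains
$$H^1(E,\mathcal O_E(1))\cong H^2\big(\mathbb P^2_{k[v_1,v_2]},\mathcal O(1-q)\big).$$
As $q\ge4$, this is a nonzero free $k[v_1,v_2]$-module. Thus $\operatorname{Pic}E_2$ is not cyclic.

Kerz, Strunk and Tamme [KST, Thm. A] proved that $K$-theory satisfies pro-descent for abstract blow-up squares of Noetherian schemes. In particular, the sequence of pro-groups
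$$K_0(\tilde Y)\oplus\{K_0(Z_j)\}_j\to\{K_0(E_j)\}_j\to K_{-1}(R)$$
is exact. Suppose that $K_{-1}(R)=0$. Then for some $j\ge2$, the image of $K_0(E_j)$ in $K_0(E_2)$ lies in the image of $K_0(\tilde Y)\oplus K_0(Z_2)$.

Every line bundle on $E_2$ extends to $E_j$. Indeed, the obstructions lie in $H^2$ of coherent sheaves on $E$, and $E$ is separated and covered by two affine opens. Also $\operatorname{Pic}Z_2=0$. Taking determinants, we find that $\operatorname{Pic}\tilde Y\to\operatorname{Pic}E_2$ is surjective. This is a contradiction.

**Step 3: passage to $K_0$.** Suppose that $K_0(R[z])=\mathbb Z$. Let $e$ be an idempotent matrix over $R[z^{\pm1}]=\bigoplus_iR_i[z^{\pm1}]$. Since $k[z^{\pm1}]$ is a principal ideal domain, we may conjugate $e$ so that its degree-zero part has entries in $k$.

For large $N$, the automorphism of $R[z^{\pm1}]$ that fixes $z$ and multiplies $R_i$ by $z^{Ni}$ carries $e$ to a matrix over $R[z]$. So $e$ defines a stably free module. Hence $K_0(R[z^{\pm1}])=\mathbb Z$, which forces $K_{-1}(R)=0$. This contradicts Step 2. ∎

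## 7. Proof of Proposition D

We use a standard generic construction. Let $k_0$ be a field, and let $F$ be the form of degree $h$ in $x_0,\dots,x_d$ with indeterminate coefficients. Let $k$ be the field that these coefficients generate over $k_0$. Put $H=V(F)\subset\mathbb P^d_k$ and $\operatorname{Spec}A=\mathbb P^d_k\setminus H$. With $\sigma=[\mathcal O(1)]-1$, we claim that
$$K_0(A)=\mathbb Z[\sigma]\big/\big(\sigma^{d+1},\,(1+\sigma)^h-1\big).\tag{7.1}$$

The universal hypersurface over the affine space of forms is a vector bundle over $\mathbb P^d_{k_0}$, and $H$ is its generic fibre over that affine space. By homotopy invariance and localization, the Grothendieck group of coherent sheaves on $H$ is generated by the sheaves $\mathcal O_H(i)$. Their classes in $K_0(\mathbb P^d_k)=\mathbb Z[\sigma]/(\sigma^{d+1})$ span the ideal generated by $1-[\mathcal O(-h)]$. The localization sequence gives (7.1).

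**Part 1.** Take $k_0=\mathbb Q$ and $h=2$. Let $G$ act on $S=k[x_0,\dots,x_d]/(F-1)$ by $x_i\mapsto-x_i$. Then $S^G=A$, and $\mathcal O(1)$ becomes trivial over $S$. So $\mathcal K$ is the ideal $(\sigma)$. The relations in (7.1) are $\sigma^2=-2\sigma$ and $2^d\sigma=0$. Hence $\mathcal K\cong\mathbb Z/2^d$.

**Part 2.** Take $k_0=\mathbb F_2$, $d=3$ and $h=16$. Let $S=A\oplus\Omega^1_{A/\mathbb F_2}$ be the trivial square-zero extension. It is Noetherian of dimension $3$. Let $G$ act by
$$(a,\eta)\mapsto(a,\eta+\mathrm da).$$
Since $A$ is a normal domain, the kernel of $\mathrm d$ is the subring of squares. By nil-invariance, $K_0(R)\to K_0(S)$ is therefore identified with the Frobenius endomorphism $\varphi$ of $K_0(A)$. It satisfies $\varphi(\sigma)=2\sigma+\sigma^2$.

The ideal of relations in $\mathbb Z[\sigma]/(\sigma^4)$ is spanned by
$$16\sigma+120\sigma^2+560\sigma^3,\qquad 16\sigma^2+120\sigma^3,\qquad 16\sigma^3 .$$
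So in $K_0(A)$ the element $\sigma^3$ has order $16$, and $16\sigma^2=8\sigma^3$. For $\xi=4\sigma^2+\sigma^3$ we get
$$\varphi(\xi)=16\sigma^2+24\sigma^3=0,\qquad 8\xi=32\sigma^2+8\sigma^3=8\sigma^3\ne0 .$$
Thus $2^3\mathcal K\ne0$. Condition $(*)$ fails because every trace is nilpotent. ∎
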